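\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quantum query complexity of symmetric functions]{Sums of squares
and the quantum query complexity of symmetric functions}
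\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The output probabilities of a $T$-query quantum algorithm are sums of
squares of polynomials of degree $T$. We prove an approximate converse
for problems on $n$ bits that depend only on the Hamming weight.
Symmetric probabilities of this form can be reproduced, to any fixed
accuracy, with $T+O(\sqrt{n\log n})$ queries, and with $(1+o(1))T$
queries whenever $T/\sqrt n\to\infty$. In this range we obtain the
leading term of the bounded-error quantum query complexity of symmetric
functions from an extremal problem for entire functions of one variable.
Applications include majority, thresholds, weight discrimination, and
the weight modulo $q$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetric problem} $f$ on $n$ bits consists of a finite set
$\cA$ of answers and, for each $0\le k\le n$, a nonempty set
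$f(k)\subset\cA$. Its members are the correct answers on inputs
$x\in\{0,1\}^n$ of Hamming weight $|x|=k$. This covers total symmetric
Boolean functions, promise problems (take $f(k)=\cA$ off the promise),
and counting problems. Let $Q_\eps(f)$ be the least number of queries
with which a quantum algorithm answers correctly with probability at
least $1-\eps$ on every input.

Two theorems frame what is known about this quantity. The first gives
its order of magnitude for each function, and the second gives its
maximum over all functions with much greater precision.

\begin{theorem}[\cite{Pa92}, \cite{BBCMW}] \label{paturi}
Let $f$ be a nonconstant total symmetric Boolean function, and put
\[
t(f)=1+\max\{\min(k,n-1-k): f(k)\ne f(k+1)\}.
\]
For fixed $0<\eps<1/2$, both $Q_\eps(f)$ and the $\eps$-approximate
degree of $f$ are $\Theta(\sqrt{n\,t(f)})$.
\end{theorem}

See \cite{NW99} for promise problems and \cite{dW08} for the dependence
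on $\eps$, in both cases up to constant factors.

\begin{theorem}[\cite{DHL26}] \label{deng}
For every sufficiently small fixed $\eps>0$, the largest value of
$Q_\eps(f)$ over total symmetric Boolean functions is
$n/2+\Theta(n^{1/3})$.
\end{theorem}

This refines the bound $n/2+O(\sqrt n)$ of \cite{vD98}. The leading
constant for an individual function is known in special cases, such as
OR \cite{Za99} and parity \cite{BBCMW}. The constants for majority were
taken up in \cite{HKM02}, where the bounded-error bounds on record are
$\Omega(n)$ and $n/2+O(\sqrt n)$; we know of no later determination of
the leading term. The general characterizations of quantum query
complexity do not supply it. The adversary bound loses a constant factor
\cite{LMRSS}, and the exact descriptions in \cite{BSS03} and
\cite{ABP19} are optimization problems that keep track of the queries
one at a time.

There is, however, a natural candidate.

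\begin{definition}
A \emph{partition of unity of degree $T$} is a family $(p_a)_{a\in\cA}$
of functions on $\{0,1\}^n$ with $\sum_a p_a=1$, each of which is a sum
of squared moduli of polynomials of degree at most $T$. We write
$\bar p_a(k)$ for the average of $p_a$ over the inputs of weight $k$.
Let $S_\eps(f)$ be the least degree of a partition of unity with
$\sum_{a\in f(|x|)}p_a(x)\ge 1-\eps$ for all $x$.
\end{definition}

The amplitudes of a $T$-query algorithm have degree at most $T$
\cite{BBCMW}, so
\[
S_\eps(f)\le Q_\eps(f).
\]
This sums of squares form of the polynomial method underlies the lower
bounds of \cite{ABSW13} and \cite{DHL26}.

\begin{question} \label{question}
What is the leading term of $Q_\eps(f)$ for a given symmetric problem
$f$? Is it given by the sums of squares bound?
\end{question}

We answer this for all problems whose complexity is large compared with
$\sqrt n$, up to an arbitrarily small change in $\eps$. Put
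\[
E(T,\delta)=\sqrt n\left(\frac1\delta+\sqrt{\log(2+T/\sqrt n)}\right).
\]
Throughout, $C$ and $c$ denote positive absolute constants.

\begin{theorem} \label{main}
Let $(p_a)$ be a partition of unity of degree $T$, and let
$0<\delta\le1$. There is a quantum algorithm making at most
$T+CE(T,\delta)$ queries whose output distribution on each input $x$ is
within $\delta$ of $(\bar p_a(|x|))_a$ in total variation. In
particular, every symmetric problem satisfies
\[
Q_{\eps+\delta}(f)\le S_\eps(f)+CE(S_\eps(f),\delta).
\]
\end{theorem}

For fixed $\delta$ the additive term is $o(T)$ as soon as
$T/\sqrt n\to\infty$. By Theorem \ref{paturi}, this covers every
sequence of total symmetric Boolean functions with $t(f)\to\infty$.

The proof identifies the common leading term. Let $\cB_\tau$ be the
space of entire functions of exponential type at most $\tau$ that are
real and bounded on $\R$. For $0\le m\le n$ put
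\[
\sigma_m=\sqrt{m(n-m)},\qquad
I_m=I_m(\delta)=\{k\in\{0,\dots,n\}: |k-m|\le\sigma_m\sqrt{\delta/n}\}.
\]

\begin{definition}
A \emph{profile of angle $\theta$} is a family $(P_a)_{a\in\cA}$ in
$\cB_{2\theta}$ with $P_a\ge0$ and $\sum_aP_a\le1$ on all of $\R$. It
\emph{solves $f$ with error $\eps$ at $k$} if
$\sum_{a\in f(k)}P_a(k)\ge1-\eps$. Let $\theta_m$ be the infimum of the
angles $\theta<\pi/2$ of profiles that do so at every
$k\in I_m(\delta)$, with $\theta_m=\pi/2$ if there are none. Define
\[
\Lambda_{\eps,\delta}(f)=\max_{0\le m\le n}\ \sqrt{m(n-m)}\,\sin\theta_m .
\]
\end{definition}

\begin{theorem} \label{formula}
For every symmetric problem $f$ and $0<\delta\le1$,
\begin{align*}
Q_{\eps+C\delta}(f)&\le\Lambda_{\eps,\delta}(f)+C\sqrt n/\delta,\\
\Lambda_{\eps+C\delta,\delta}(f)&\le S_\eps(f)+CE(S_\eps(f),\delta).
\end{align*}
\end{theorem}

For specific problems the change in $\eps$ can be removed. Let
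$\mathrm{TH}_k(x)=1$ if $|x|\ge k$, and $\mathrm{TH}_k(x)=0$ otherwise.
Let $\tau_\eps$ be the infimum of the $\tau$ for which some odd
$h\in\cB_\tau$ satisfies
\begin{equation} \label{extremal}
|h|\le1\text{ on }\R,\qquad
h(j)\ge1-2\eps\ \text{ for }j=\tfrac12,\tfrac32,\tfrac52,\dots,
\end{equation}
and put $c_\eps=\sin(\frac12\min(\tau_\eps,\pi))$.

\begin{theorem} \label{threshold}
Fix $0<\eps<1/2$. If $\min(k,n-k)\to\infty$, then
\[
Q_\eps(\mathrm{TH}_k)=(c_\eps+o(1))\sqrt{k(n-k)}.
\]
In particular, majority has complexity $(c_\eps/2+o(1))n$. We have
$1/3\le c_{1/3}<3/5$, while $c_\eps=1$ for all sufficiently small
$\eps$.
\end{theorem}

In the next two cases the extremal problem has an explicit solution.

\begin{theorem} \label{explicit}
\begin{enumerate}
\item Fix an integer $g\ge1$ and $0<\eps<1/2$. If
$\min(k,n-k)\to\infty$, the complexity of distinguishing weight $k$ from
weight $k+g$ with error $\eps$ is
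\[
\left(\sin\frac{\arcsin(1-2\eps)}{g}+o(1)\right)\sqrt{k(n-k)}.
\]
\item Fix an integer $q\ge2$ and $0<\eps<1$ with $(1-\eps)q\notin\Z$,
and let $l=\lfloor(1-\eps)q\rfloor$. The complexity of computing
$|x|\bmod q$ with error $\eps$ is
\[
\left(\sin\min\left(\frac{\pi l}{q},\frac\pi2\right)+o(1)\right)\frac n2 .
\]
\end{enumerate}
\end{theorem}

Running Grover's iteration and measuring gives the bound in (1) without
the outer sine. It is therefore not optimal, and for $g=1$ and small
$\eps$ it loses a factor close to $\pi/2$. For the exact versions of
these two problems see \cite{HSYY} and \cite{YY23}. Section
\ref{examples} also shows that half the approximate degree cannot
replace $S_\eps$ in Theorem \ref{main}.

Our results have limits. They give no leading constant when
$S_\eps(f)=O(\sqrt n)$, and they do not address exact algorithms. We do
not claim that the additive term is optimal, and for the hardest
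functions Theorem \ref{deng} is more precise.

The proof has two halves. Section \ref{sec:sos} averages a partition of
unity over permutations and extracts a profile from it. Earlier
one-variable reductions of symmetric sums of squares use harmonic
decompositions (see \cite{LPWY16}); we instead study a multi-affine
polynomial on the torus. Section \ref{sec:alg} turns a profile into an
algorithm. It combines quantum signal processing \cite{LC17},
\cite{Ha19} with the transducers of \cite{BY23}, \cite{BJY24}, which we
treat as transfer functions of inner functions. The queries are counted
by following a wave packet. A packet with travel time $\sqrt{k(n-k)}$
also appears, on a different state space, in \cite{DHL26}.

\section{Preliminaries}

Write $s=(s_1,\dots,s_n)$ with $s_i=(-1)^{x_i}$. A query acts on a space
$\cL_0\oplus\cL_1\oplus\dots\oplus\cL_n$ as the identity on $\cL_0$ and
as $s_i$ on $\cL_i$. Operations independent of $x$ are free, and
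intermediate measurements are allowed. Inner products are conjugate
linear in the first slot.

We need two classical facts \cite[Chapters 6 and 11]{Bo54}. If
$h\in\cB_\tau$ and $|h|\le M$ on $\R$, then $|h(t)|\le Me^{\tau|\Im t|}$
on $\C$, so such functions form a normal family. Also
$h'^2+\tau^2h^2\le\tau^2M^2$ on $\R$, which says that
\begin{equation} \label{lipschitz}
\arcsin(h/M)\text{ is $\tau$-Lipschitz on }\R.
\end{equation}
Comparing a point where $|h|$ is nearly maximal with the nearest integer
gives
\begin{equation} \label{sampling}
\sup_\R|h|\le\frac{\sup_\Z|h|}{\cos(\tau/2)}\qquad(\tau<\pi).
\end{equation}

All our algorithms begin by locating the weight roughly.

\begin{lemma} \label{locate}
With $C\sqrt n/\delta$ queries one can find an integer $m$ such that
$|x|\in I_m(\delta)$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $k=|x|$ and $\rho=\sqrt\delta/5$. With $O(M)$ queries, amplitude
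estimation finds $\arcsin\sqrt{k/n}$ to within $\pi/M$ with probability
at least $8/\pi^2$ \cite[Theorems 11 and 12]{BHMT}. Take
$M=\lceil 2\pi\sqrt n/\rho\rceil$, take the median of $O(\log(2/\delta))$
runs, and choose the $m$ for which $\arcsin\sqrt{m/n}$ is nearest to it.
With probability at least $1-\delta$, both $|\sqrt k-\sqrt m|$ and
$|\sqrt{n-k}-\sqrt{n-m}|$ are at most $\rho$. Then
$|k-m|\le\rho(2\sqrt u+\rho)$, where $u=\min(m,n-m)\le2\sigma_m^2/n$. If
$u=0$ this forces $k=m$. Otherwise
$|k-m|\le3\rho\sqrt u\le\sigma_m\sqrt{\delta/n}$.
\end{proof}

A square rational matrix function of one variable is \emph{inner} if it
is analytic on the closed disk and unitary on the circle $\T$. Call
$\Phi(z_1,\dots,z_n)$ \emph{elementary} if it is a finite product of
such functions, each depending on one variable $z_i$, all acting on the
same finite dimensional space $\cE$. An elementary function has a
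realization
\begin{equation} \label{realization}
\Phi(z)=U_{11}+U_{12}Z(I-U_{22}Z)^{-1}U_{21},\qquad
Z=\bigoplus_{i=1}^n z_iI_{\cL_i},
\end{equation}
where $U=(U_{jk})$ is unitary on $\cE\oplus\cL$ and
$\cL=\bigoplus_{i=1}^n\cL_i$ is finite dimensional. For one factor this
is the classical realization theorem (see \cite{AM02}), and products are
realized by connecting the factors in cascade.

The following lemma uses the procedure of \cite{BY23} and \cite{BJY24}
for running a transducer, with a smooth input in place of a flat one.
Its point is that the cost is the delay $W$ plus an additive term.

\begin{lemma} \label{delay}
Let $\Phi$ be elementary, $v\in\cE$ a unit vector, $W_0\ge0$ an integer,
and $\Gamma\ge1$. There is an algorithm making
$W_0+\lceil5\Gamma/\delta\rceil$ queries with the following property.
Suppose that, for the input $x$, some unit vector $v_x$ and integer
$0\le W\le W_0$ satisfy
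\begin{equation} \label{puredelay}
\|\Phi(e^{i\omega}s)v-e^{iW\omega}v_x\|\le\Gamma|\omega|
\qquad(|\omega|\le\pi).
\end{equation}
Then the final state is within $\delta$ of $\chi'\otimes v_x$ for a unit
vector $\chi'$.
\end{lemma}

\begin{proof}
Put $R=\lceil5\Gamma/\delta\rceil$ and $N=W_0+R$. Let
$\chi(t)=\sqrt{2/R}\,\sin(\pi t/R)$ for integers $0\le t\le R$, and
$\chi(t)=0$ otherwise. Work in $(\C^{N+1}\otimes\cE)\oplus\cL$, starting
from $(\chi\otimes v)\oplus0$. For $t=0,\dots,N$ apply $U$ to the sum of
the $t$-th copy of $\cE$ and $\cL$. Between consecutive applications,
make a query on $\cL$.

Let $y_t$ be the vector left in the $t$-th copy, and continue the same
recursion formally for $t>N$. By \eqref{realization},
\[
\sum_{t\ge0}y_t\zeta^t=\hat\chi(\zeta)\,\Phi(\zeta s)v,\qquad
\hat\chi(\zeta)=\sum_t\chi(t)\zeta^t .
\]
Thus $\sum_t\|y_t\|^2=1$, and the part of the final state in $\cL$ has
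squared norm $\sum_{t>N}\|y_t\|^2$. Take $\chi'(t)=\chi(t-W)$, which is
supported in $[0,N]$. By Parseval's identity and \eqref{puredelay}, the
squared distance from the final state to $\chi'\otimes v_x$ is
\begin{align*}
\sum_{t\ge0}\|y_t-\chi'(t)v_x\|^2
&\le\Gamma^2\int_{-\pi}^\pi\omega^2|\hat\chi(e^{i\omega})|^2
\frac{d\omega}{2\pi}\\
&\le\frac{\pi^2\Gamma^2}{4}\sum_t|\chi(t)-\chi(t-1)|^2
\le\frac{\pi^4\Gamma^2}{4R^2}\le\delta^2. \qedhere
\end{align*}
\end{proof}

\section{Symmetrized sums of squares} \label{sec:sos}

Fix a partition of unity $(p_a)$ of degree $T$ and $0<\delta\le1$, and
put
\[
K=\frac5\delta+5\sqrt{\log(2+T/\sqrt n)} .
\]

\begin{prop} \label{toprofile}
Suppose $\sigma_m\ge T+2K\sqrt n$, and define $\theta\in(0,\pi/2)$ by
\[
\sigma_m\sin\theta=T+K\sqrt n .
\]
Then some profile $(P_a)$ of angle $\theta$ satisfies
$\sum_a|P_a(k)-\bar p_a(k)|\le C\delta$ for all $k\in I_m$.
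\end{prop}

Write $\sigma=\sigma_m$, $\Delta=\sigma/\sqrt n$ and $\alpha=m/n$. We
have $p_a=\|\psi_a\|^2$ for vector polynomials $\psi_a$ of degree at most
$T$. Their direct sum $\psi$ has norm one at every point of the cube.
Define
\[
\Omega(x)=\alpha^{|x|/2}(1-\alpha)^{(n-|x|)/2},\qquad
G(z)=\sum_{x\in\{0,1\}^n}\Omega(x)\psi(x)\,z_1^{x_1}\cdots z_n^{x_n}.
\]
Then $d\mu=\|G(z)\|^2dz$ is a probability measure on $\T^n$, where $dz$
is Haar measure. The degree of $\psi$ confines $z_1+\dots+z_n$, under
$\mu$, to roughly the disk of radius $T$ about $\sigma$.

\begin{lemma} \label{halfplane}
For $\varphi\in\R$ and $u\ge0$,
\[
\mu\Big\{\Re\Big(e^{-i\varphi}\sum_jz_j\Big)\ge\sigma\cos\varphi+T+u\Big\}
\le4e^{-u^2/8n}.
\]
\end{lemma}

\begin{proof}
Identify a function on the cube with the multi-affine polynomial having
its values as coefficients. This identifies the $\ell^2$ norm with the
norm of $L^2(\T^n)$. The products
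\[
v_\kappa=\prod_j\frac{1+\kappa_je^{-i\varphi}z_j}{\sqrt2},
\qquad\kappa\in\{\pm1\}^n,
\]
form an orthonormal basis. Say that $v_\kappa$ has \emph{level}
$\frac12\sum_j\kappa_j$.

The function $\Omega$ corresponds to
$\prod_j(\sqrt{1-\alpha}+\sqrt\alpha\,z_j)$. Under the probabilities
$|\ip{v_\kappa}{\Omega}|^2$ the signs $\kappa_j$ are therefore
independent, and the level has mean $\sigma\cos\varphi$. Write
$\Omega=\Omega'+\Omega''$, where $\Omega'$ collects the levels up to
$\sigma\cos\varphi+u/2$. Hoeffding's inequality gives
$\|\Omega''\|\le e^{-u^2/4n}$.

Let $G'$ and $G''$ correspond to $\psi\Omega'$ and $\psi\Omega''$.
Pointwise multiplication by $\psi$ on the cube is an isometry, so
$\|G'\|\le1$ and $\|G''\|\le e^{-u^2/4n}$. Multiplication by $x_j$ acts
on the $j$-th tensor factor only, so it changes the level by at most
one. Hence $G'$ involves only levels up to
$H=\sigma\cos\varphi+T+u/2$.

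Put $X=\Re(e^{-i\varphi}\sum_j z_j)$ and let $t\ge0$. The $v_\kappa$
remain orthogonal for the weight $e^{tX}$, because
$\int_{-\pi}^\pi e^{t\cos w}\sin w\,dw=0$. By Hoeffding's lemma,
\[
\int_{-\pi}^{\pi} e^{t\cos w}(1\pm\cos w)\frac{dw}{2\pi}
\le e^{\pm t/2+t^2/2}.
\]
It follows that $\int e^{tX}\|G'\|^2dz\le e^{tH+nt^2/2}$. With $t=u/2n$
we get $\int_{X\ge H+u/2}\|G'\|^2dz\le e^{-u^2/8n}$. The triangle
inequality in $L^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{toprofile}]
The hypothesis gives $\Delta\ge2K$ and
\[
\cos^2\theta\ge1-\sin\theta\ge\frac{K\sqrt n}{T+2K\sqrt n}
\ge\frac1{2+T/\sqrt n}.
\]
By the choice of $K$,
\begin{equation} \label{Kchoice}
e^{-K^2/16}\le\delta\cos^3\theta .
\end{equation}
Let $b_k=\binom nk\alpha^k(1-\alpha)^{n-k}$, with $b_k=0$ for integers
outside $[0,n]$. The largest of these numbers is $b_m$, and Stirling's
formula gives
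\begin{equation} \label{stirling}
b_m=\frac{1+O(\Delta^{-2})}{\sqrt{2\pi}\,\Delta}.
\end{equation}

\emph{Step 1: reduction to one variable.} Almost every $z\in\T^n$ is
uniquely $e^{i\vartheta}y$, where $\vartheta=\arg\sum_j z_j\in(-\pi,\pi]$
and $\sum_j y_j>0$. By rotation invariance, Haar measure becomes
$d\vartheta/2\pi$ times a probability measure $\mu_0$ in the variable
$y$. Let $G_k$ be the homogeneous part of $G$ of degree $k$, regarded as
a vector in $L^2(\mu_0)$, and let $G_{k,a}$ be its component coming from
$\psi_a$. By homogeneity its norm is the same as on $\T^n$, so
\begin{equation} \label{levels}
\|G_{k,a}\|^2=b_k\,\bar p_a(k),\qquad\|G_k\|^2=b_k .
\end{equation}
Put $\gamma(\vartheta)=\sum_kG_ke^{ik\vartheta}$. The distribution of
$\vartheta$ under $\mu$ is $\|\gamma(\vartheta)\|^2d\vartheta/2\pi$.
Define
\[
F(t)=\int_{-\theta}^{\theta}\gamma(\vartheta)e^{-it\vartheta}
\frac{d\vartheta}{2\pi},\qquad
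\rho=\int_{\theta<|\vartheta|\le\pi}\|\gamma(\vartheta)\|
\frac{d\vartheta}{2\pi}.
\]
Then $\|F(k)-G_k\|\le\rho$ for every integer $k$. Each component $F_a$
gives a function $\|F_a(t)\|^2$ on $\R$ that extends to an element of
$\cB_{2\theta}$.

\emph{Step 2: the discarded part is small.} Let $0\le u\le\pi-\theta$
and $\theta'=\min(\theta+u,\pi/2)$. By concavity of the sine,
\[
\sin\theta'-\sin\theta\ge\frac{u(1-\sin\theta)}\pi
\ge\frac{u\cos^2\theta}{2\pi}.
\]
If $|\vartheta|\ge\theta'$, then $\Re(e^{-i\varphi}\sum_j z_j)\ge0$ for
one of $\varphi=\pm(\theta'+\pi/2)$. For these,
$\cos\varphi=-\sin\theta'$, and Lemma \ref{halfplane} gives
\[
\mu\{|\vartheta|\ge\theta+u\}\le8e^{-(\sigma\sin\theta'-T)^2/8n}
\le8e^{-K^2/8}e^{-c\Delta^2u^2\cos^4\theta}.
\]
Integrating this tail bound,
\[
\int_{|\vartheta|>\theta}\big(1+\Delta^2(|\vartheta|-\theta)^2\big)\,d\mu
\le\frac{Ce^{-K^2/8}}{\cos^4\theta}.
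\]
The reciprocal of the weight in this integral has $d\vartheta$-integral
at most $\pi/\Delta$. The Cauchy--Schwarz inequality, \eqref{Kchoice}
and \eqref{stirling} now yield $\rho\le C\delta\sqrt{b_m}\cos\theta$.
Hence, for all $k\in\Z$,
\begin{equation} \label{atintegers}
\sum_a\big|\|F_a(k)\|^2-\|G_{k,a}\|^2\big|
\le\rho\,(2\sqrt{b_m}+\rho)\le C\delta\,b_m\cos\theta .
\end{equation}

\emph{Step 3: a bound between the integers.} The function
$\hat b(\varphi)=\sum_k b_ke^{ik\varphi}=(1-\alpha+\alpha e^{i\varphi})^n$
satisfies $|\hat b(\varphi)|\le e^{-2\Delta^2\sin^2(\varphi/2)}$. Let
\[
B(t)=\int_{-2\theta}^{2\theta}\hat b(\varphi)e^{-it\varphi}
\frac{d\varphi}{2\pi}\in\cB_{2\theta}.
\]
Laplace's method and \eqref{stirling} give
$|B|\le(1+C\Delta^{-2})b_m\le(1+C\delta)b_m$ on $\R$. Since
$\Delta\sin\theta\ge K$, for $k\in\Z$ we also have
\[
|B(k)-b_k|\le e^{-K^2}\int_{-\pi}^\pi
e^{-\Delta^2\sin^2(\varphi/2)}\frac{d\varphi}{2\pi}
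\le C\delta\,b_m\cos\theta .
\]
By \eqref{atintegers}, the function $\|F\|^2-B\in\cB_{2\theta}$ is thus
bounded by $C\delta b_m\cos\theta$ on $\Z$. By \eqref{sampling} it is
bounded by $C\delta b_m$ on $\R$. So there is an absolute constant $C_1$
for which
\[
P_a(t)=\frac{\|F_a(t)\|^2}{(1+C_1\delta)\,b_m}
\]
is a profile of angle $\theta$.

Finally, for $0\le j\le n-m$,
\[
\frac{b_{m+j}}{b_m}=\prod_{i=0}^{j-1}\frac{1-i/(n-m)}{1+(i+1)/m}
\ge1-\sum_{i=1}^{j}\frac i{\Delta^2}\ge1-\frac{j^2}{\Delta^2},
\]
and likewise to the left of $m$. Thus $(1-\delta)b_m\le b_k\le b_m$ on
$I_m$. The proposition follows from \eqref{levels} and
\eqref{atintegers}.
\end{proof}

\section{Algorithms from profiles} \label{sec:alg}

\begin{prop} \label{toalgorithm}
Let $0\le m\le n$ and $0<\delta\le1$.
\begin{enumerate}
\item For every profile $(P_a)$ of angle $\theta<\pi/2$ there is an
algorithm making at most $\sigma_m\sin\theta+C\sqrt n/\delta$ queries
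whose output probabilities $q_a(x)$ satisfy
\[
\sum_a\max\big(P_a(|x|)-q_a(x),0\big)\le\delta
\qquad\text{whenever }|x|\in I_m .
\]
\item There is an algorithm making at most $\sigma_m+C\sqrt n/\delta$
queries that outputs $x$ with probability at least $1-\delta$ whenever
$|x|\in I_m$.
\end{enumerate}
\end{prop}

The algorithm keeps one auxiliary qubit for each input bit. For
$0\le r\le1$ and a sign $s=\pm1$, put
\[
e_s(r)=\Big(\sqrt{\tfrac{1+r}2},\ s\sqrt{\tfrac{1-r}2}\Big)\in\C^2 .
\]
These are unit vectors with $\ip{e_+(r)}{e_-(r)}=r$. They coincide when
$r=1$ and are orthogonal when $r=0$. The next lemma, proved in the
appendix, changes $r$ while adding a phase that depends on the bit.

\begin{lemma} \label{onebit}
Let $0\le r\le1$, $0\le r'<1$, $\eta\in\R$, and
$w=\frac12|r-r'e^{i\eta}|$. Put $h_s=e^{is\eta/2}e_s(r')$. There is a
$2\times2$ rational inner function $\Theta$ such that, for $s=\pm1$ and
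real $|\nu|\le1$,
\begin{align}
\|\Theta(se^{i\nu})e_s(r)-h_s\|&\le\frac{4w|\nu|}{\sqrt{1-r'}},
\label{onebit1}\\
\big|\ip{h_s}{\Theta(se^{i\nu})e_s(r)}-1-iw\nu\big|&\le Cw\nu^2 .
\label{onebit2}
\end{align}
\end{lemma}

The delay $w$ is half the length of a step in the unit disk. To
accumulate an angle $\theta$, we follow the shortest path from $1$ to
the ray of argument $\theta$. That path has length $\sin\theta$.

\begin{proof}[Proof of Proposition \ref{toalgorithm}]
We prove (1) and indicate the change for (2) at the end. Let
$k=|x|\in I_m$.

\emph{Step 1: factoring the profile.} For small $\eta>0$ form the
Levitan polynomials
\[
P_a^\eta(t)=\sum_{j\in\Z}\left(\frac{\sin\eta t}{\eta t+j\pi}\right)^2
P_a\Big(t+\frac{j\pi}\eta\Big).
\]
The weights sum to one, so $P_a^\eta\ge0$ and $\sum_aP_a^\eta\le1$.
Moreover $P^\eta_a\to P_a$ pointwise as $\eta\to0$. Each $P_a^\eta$ is
the periodization of an integrable function in $\cB_{2\theta+2\eta}$.
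By Poisson summation it is a trigonometric polynomial in $2\eta t$ of
degree at most $L=\lfloor\theta/\eta\rfloor+1$.

Put $\tilde\theta=L\eta\le\theta+\eta$. Fix $\eta\le1/n$ so small that
$\tilde\theta<\pi/2$ and $\sum_a|P^\eta_a-P_a|\le\delta/2$ on
$\{0,\dots,n\}$. Add $1-\sum_aP_a^\eta$ to one of the $P_a^\eta$, so
that they sum to one. By the Fej\'er--Riesz theorem,
\[
P_a^\eta(t)=|\xi_a(e^{i\eta(n-2t)})|^2
\]
for polynomials $\xi_a$ of degree at most $L$. The vector polynomial
$\xi=(\xi_a)$ has norm one on $\T$, and so it factors as
\begin{equation} \label{qsp}
\xi(y)=(y\Pi_L+I-\Pi_L)\cdots(y\Pi_1+I-\Pi_1)\,\xi^{(0)}
\end{equation}
with orthogonal projections $\Pi_l$ and a constant unit vector
$\xi^{(0)}\in\C^{\cA}$. This is the factorization behind quantum signal
processing. To see it, note that the coefficient of $y^L$ is orthogonal
to $\xi(0)$. If $\Pi_L$ projects onto its span, then
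$(y^{-1}\Pi_L+I-\Pi_L)\xi$ is a polynomial of degree at most $L-1$, and
we continue by induction.

\emph{Step 2: the path.} For $0\le l\le L$ put
$r_l=\cos\tilde\theta/\cos(\tilde\theta-l\eta)$. The points
$r_le^{il\eta}$ lie in order on the segment from $1$ to
$e^{i\tilde\theta}\cos\tilde\theta$. Let $t_l$ be the distance from the
$l$-th point to $1$, and let
\[
w_l=\tfrac12|r_{l-1}-r_le^{\pm i\eta}|=\tfrac12(t_l-t_{l-1}).
\]
Since $1-r_l^2=t_l(2\sin\tilde\theta-t_l)$, we have
$1-r_l\ge\frac12t_l\sin\tilde\theta$. Therefore
\begin{equation} \label{path}
\ell:=\sum_{l=1}^Lw_l=\frac{\sin\tilde\theta}2,\qquad
\sum_{l=1}^L\frac{w_l}{\sqrt{1-r_l}}
\le\int_0^{\sin\tilde\theta}\frac{dt}{\sqrt{2t\sin\tilde\theta}}=\sqrt2 .
\end{equation}
In particular these bounds do not depend on $L$.

Let $\Theta_{l,\pm}$ be given by Lemma \ref{onebit} for
$(r_{l-1},r_l,\pm\eta)$. On $\cE=\C^\cA\otimes(\C^2)^{\otimes n}$ define
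\[
\Phi_l(u)=\Pi_l\otimes\bigotimes_{j=1}^n\Theta_{l,+}(u_j)
+(I-\Pi_l)\otimes\bigotimes_{j=1}^n\Theta_{l,-}(u_j).
\]
This is a product of $n$ inner functions, one in each variable. Put
\begin{gather*}
\xi^{(l)}=\big(e^{i\eta(n-2k)/2}\Pi_l+e^{-i\eta(n-2k)/2}(I-\Pi_l)\big)
\xi^{(l-1)},\\
v_l=\xi^{(l)}\otimes\bigotimes_{j=1}^n e_{s_j}(r_l).
\end{gather*}
The vector $v_0$ is independent of $x$ because $r_0=1$. Since
$\sum_js_j=n-2k$, we have $\Phi_l(s)v_{l-1}=v_l$. The state of the
auxiliary qubits is the same in the two branches, so by \eqref{qsp},
measuring the first register of $v_L$ gives $a$ with probability
$P_a^\eta(k)$.

\emph{Step 3: nearby frequencies.} Let $u_j=s_je^{i\nu_j}$, and suppose
that $V=\sum_j\nu_j^2$ is at most a small absolute constant. Fix $l$ and
a branch $\pm$. Let $\phi_j=\Theta_{l,\pm}(u_j)e_{s_j}(r_{l-1})$, let
$h_j$ be its value at $\nu_j=0$, and write
$\ip{h_j}{\phi_j}=\rho_je^{i\gamma_j}$ with $0\le\rho_j\le1$. By
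\eqref{onebit2} we may take $|\gamma_j-w_l\nu_j|\le Cw_l\nu_j^2$. By
\eqref{onebit1},
\begin{align*}
\Big\|\bigotimes_j\phi_j-e^{i\sum\gamma_j}\bigotimes_jh_j\Big\|^2
&=2\Big(1-\prod_j\rho_j\Big)\le2\sum_j(1-\rho_j)\\
&\le\sum_j\|\phi_j-h_j\|^2\le\frac{16w_l^2V}{1-r_l}.
\end{align*}
The two branches are orthogonal, so
\[
\big\|\Phi_l(u)v_{l-1}-e^{iw_l\sum\nu_j}v_l\big\|
\le Cw_lV+\frac{4w_l\sqrt V}{\sqrt{1-r_l}} .
\]
Each $\Phi_l(u)$ is unitary. Summing over $l$ and using \eqref{path},
\begin{equation} \label{cascade}
\big\|\Phi_L(u)\cdots\Phi_1(u)v_0-e^{i\ell\sum\nu_j}v_L\big\|\le C\sqrt V .
\end{equation}

\emph{Step 4: balancing zeros and ones.} Put $\beta_1=\sqrt m+1$,
$\beta_0=\sqrt{n-m}+1$, and $\lambda=\beta_0/\beta_1$. Since $k\in I_m$,
we have $k\le\beta_1^2$ and $n-k\le\beta_0^2$. Hence
\begin{equation} \label{sums}
\sum_j\lambda^{-s_j}\le2\beta_0\beta_1,\qquad
\sum_j\lambda^{-2s_j}\le\beta_0^2+\beta_1^2\le Cn,\qquad
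\lambda^{\pm1}\le2\sqrt n .
\end{equation}
The disk automorphism
\[
M(z)=\frac{(\lambda+1)z+\lambda-1}{(\lambda-1)z+\lambda+1}
\]
satisfies $M(s_je^{i\omega})=s_je^{i\nu_j}$, where
$\tan(\nu_j/2)=\lambda^{-s_j}\tan(\omega/2)$. The function
\[
\Phi(z)=(\Phi_L\cdots\Phi_1)\big(M(z_1),\dots,M(z_n)\big)
\]
is elementary.

Suppose $|\omega|\le c/\sqrt n$ with $c$ small. Then
$|\nu_j|\le2\lambda^{-s_j}|\omega|$ and
\[
\nu_j=\lambda^{-s_j}\omega
+O\big((\lambda^{-3s_j}+\lambda^{-s_j})|\omega|^3\big).
\]
By \eqref{sums}, $V\le Cn\omega^2$ and
$\sum_j\nu_j=\omega\sum_j\lambda^{-s_j}+O(n^{3/2}|\omega|^3)$. Thus
\eqref{cascade} gives
\[
\|\Phi(e^{i\omega}s)v_0-e^{iW\omega}v_L\|\le C\sqrt n\,|\omega|,\qquad
W=\Big\lceil\ell\sum_j\lambda^{-s_j}\Big\rceil .
\]
For $|\omega|>c/\sqrt n$ the same inequality holds, with a larger $C$,
because its left side is at most $2$. Furthermore
\[
W\le\lceil2\ell\beta_0\beta_1\rceil\le\sigma_m\sin\theta+C\sqrt n .
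\]
Apply Lemma \ref{delay} with $\Gamma=C\sqrt n$ and accuracy $\delta/2$,
and measure the register $\C^\cA$. (If the state is found in $\cL$,
output anything.) The output distribution is within $\delta/2$ of
$(P_a^\eta(k))_a$ in total variation. This proves (1).

For (2), omit Step 1 and the register $\C^\cA$, and take a single step
with $r_0=1$, $r_1=0$ and $\eta=0$. Then $\ell=w_1=1/2$. Steps 3 and 4
produce $\bigotimes_je_{s_j}(0)$ to within $\delta/2$, using at most
$\sigma_m+C\sqrt n/\delta$ queries. These vectors are orthogonal for
different $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Find $m$ by Lemma \ref{locate}. If $\sigma_m<T+2K\sqrt n$, recover $x$ by
Proposition \ref{toalgorithm}(2) and sample from $(\bar p_a(|x|))_a$.
Otherwise apply Proposition \ref{toalgorithm}(1) to the profile of
Proposition \ref{toprofile}. In both cases we make at most
$T+2K\sqrt n+C\sqrt n/\delta$ queries, and
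$\sum_a\max(\bar p_a(|x|)-q_a(x),0)\le C\delta$. This sum is the total
variation distance. Replace $\delta$ by $\delta/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
For the first inequality, find $m$ by Lemma \ref{locate}. If
$\theta_m=\pi/2$, use Proposition \ref{toalgorithm}(2). Otherwise use
Proposition \ref{toalgorithm}(1) with a profile of angle less than
$\min(\theta_m+1/n,\pi/2)$ that solves $f$ with error $\eps$ on $I_m$.

For the second, take $T=S_\eps(f)$, and define $\theta_m$ using the
error $\eps+C\delta$. For each $m$, either $\sigma_m<T+2K\sqrt n$, or
Proposition \ref{toprofile} gives $\sigma_m\sin\theta_m\le T+K\sqrt n$.
\end{proof}

\section{The threshold case} \label{sec:threshold}

We first record how to pass to a limit in the two bounds.

\begin{lemma} \label{limit}
Let $f_n$ be symmetric problems with a common answer set, and let
$\sigma=\sigma_{m_n}$ satisfy $\sigma/\sqrt n\to\infty$. Suppose that
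for each $j\in\Z$ we have $f_n(m_n+j)=f_\infty(j)$ for all large $n$.
Let $\theta_*$ be the infimum of the angles $\theta<\pi/2$ of profiles
that solve $f_\infty$ with error $\eps$ at every integer, with
$\theta_*=\pi/2$ if there are none. Then
\[
\liminf_{n\to\infty}Q_\eps(f_n)/\sigma\ge
\liminf_{n\to\infty}S_\eps(f_n)/\sigma\ge\sin\theta_* .
\]
\end{lemma}

\begin{proof}
Suppose that $S_\eps(f_n)/\sigma\to\sin\theta$ along a subsequence,
where $\theta<\theta_*$. Fix $\delta$. Then $K\sqrt n=o(\sigma)$, so
Proposition \ref{toprofile} gives profiles, with angles tending to
$\theta$, that solve $f_n$ with error $\eps+C\delta$ on $I_{m_n}$. The
radii of these intervals tend to infinity. Translate by $m_n$ and take a
normal limit, and then take another as $\delta\to0$. The result is a
profile of angle $\theta$ that solves $f_\infty$ with error $\eps$ on
$\Z$, a contradiction.
\end{proof}

\begin{remark} \label{upper}
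Suppose that a profile of angle $\theta<\pi/2$ solves $f$ at every
weight with a fixed error $\eps'<\eps$. Theorem \ref{formula}, with
$\delta=(\eps-\eps')/C$, gives
\[
Q_\eps(f)\le\tfrac n2\sin\theta+O(\sqrt n).
\]
Suppose in addition that every interval of weights not containing $k$
admits a single correct answer. Then $\theta_m=0$ unless $k\in I_m$. In
the latter case $\sigma_m^2-\sigma_k^2\le n|m-k|\le\sqrt n\,\sigma_m$,
and so $\sigma_m\le\sigma_k+\sqrt n$. Therefore
\[
Q_\eps(f)\le\sigma_k\sin\theta+O(\sqrt n).
\]
With $\theta=\pi/2$, both bounds hold without any profile.
\end{remark}

\begin{proof}[Proof of Theorem \ref{threshold}]
A profile $(P_0,P_1)$ of angle $\theta$ for the threshold at $0$ gives a
solution of \eqref{extremal} in $\cB_{2\theta}$, namely the odd part of
$(P_1-P_0)(t-\frac12)$. Conversely, a solution $h$ gives the profile
$\frac12(1\mp h(t+\frac12))$. Lemma \ref{limit} now yields the lower
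bound. If $\tau_\eps\ge\pi$, Remark \ref{upper} yields the upper bound.
Otherwise it does so once we show that an arbitrarily small increase of
the type strictly lowers the error.

Let $b=1-2\eps$, let $h\in\cB_\tau$ be an odd solution of
\eqref{extremal}, and let $J$ be the set of positive half-integers. Fix
$\gamma>0$ and $b<b'<b''<1$. Let $H\in\cB_\gamma$ be the multiple of
$\int_0^tv^{-2}\sin^2(\gamma v/2)\,dv$ that increases from $-b''$ to
$b''$. The set $J_0=\{j\in J:H(j)\le b'\}$ is finite. Put
$Y=\{j\in J_0:h(j)=b\}$ and
\[
G(t)=\prod_{y\in Y\cup(-Y)}
\left(1-\frac{\sin^2\gamma'(t-y)}{\gamma'^2(t-y)^2}\right),
\]
with $\gamma'>0$ so small that $G\in\cB_\gamma$. On $\R$ the function
$G$ is even, takes values in $[0,1]$, vanishes only on $\pm Y$, and
tends to $1$ at infinity. For small $u>0$ consider the odd function
\[
h_u=(1-uG)h+uGH+u^2H\in\cB_{\tau+2\gamma}.
\]

On a small neighborhood of $\pm Y$, both $|h|$ and $|H|$ are bounded
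away from $1$. Outside it, $G\ge G_0>0$, so
$|h_u|\le1-uG_0(1-b'')+u^2$. Hence $|h_u|\le1$ on $\R$ for small $u$. On
$Y$ we have $h_u=b+u^2H>b$. On the finite set $J_0\setminus Y$ we have
$h>b$, so $h_u>b$ for small $u$. On $J\setminus J_0$ we have
$h_u\ge b+u(b'-b)\inf_{J\setminus J_0}G$, and this infimum is positive.
Thus $\inf_Jh_u>b$, as required.

It remains to estimate $c_\eps$. Applying \eqref{lipschitz} at
$\pm\frac12$ gives $\tau_\eps\ge2\arcsin(1-2\eps)$, so
$c_\eps\ge1-2\eps$. Next let
$\operatorname{Si}(t)=\int_0^tv^{-1}\sin v\,dv$. This function increases
on $[0,\pi]$ to its maximum $\operatorname{Si}(\pi)<1.853$, and it
exceeds $1.4$ afterwards. Since $\operatorname{Si}(0.635)>0.62$, the
function $\operatorname{Si}(1.27t)/\operatorname{Si}(\pi)$ solves
\eqref{extremal} for $\eps=1/3$. Hence $c_{1/3}\le\sin0.635<3/5$.

Finally, suppose $c_\eps<1$ for arbitrarily small $\eps$. A normal limit
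gives an odd $h\in\cB_\pi$ with $|h|\le1$ and $h=1$ on $J$. By
\eqref{lipschitz}, $h(t)=\sin\pi t$ on $[-\frac12,\frac12]$, and hence
everywhere. This contradicts $h(\frac32)=1$.
\end{proof}

\section{Examples} \label{examples}

\begin{proof}[Proof of Theorem \ref{explicit}]
(1) Suppose a profile of angle $\theta$ answers $0$ at $0$ and $1$ at
$g$, each with error $\eps$. Then $h=P_1-P_0$ satisfies $|h|\le1$,
$h(0)\le-(1-2\eps)$ and $h(g)\ge1-2\eps$. By \eqref{lipschitz},
$\theta\ge g^{-1}\arcsin(1-2\eps)$. Conversely, for any $\theta<\pi/2g$
that is strictly larger, the profile $\frac12(1\mp\sin(2\theta(t-g/2)))$
has error less than $\eps$. Apply Lemma \ref{limit} and Remark
\ref{upper}.

(2) Let $F_l$ be the Fej\'er kernel of degree $l$, so that $F_l\ge0$ has
mean one and $F_l(0)=l+1$. If $l<q/2$, then
$P_a(t)=q^{-1}F_l(2\pi(t-a)/q)$, for $a\in\Z/q\Z$, is a profile of angle
$\pi l/q$. It is correct with probability $(l+1)/q>1-\eps$. Remark
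\ref{upper} gives the upper bound, also when $l\ge q/2$.

Conversely, let $(P_a)$ be a profile of angle $\theta<\pi/2$ with
$P_{j\bmod q}(j)\ge1-\eps$ for all $j\in\Z$. Let $P$ be a normal limit of
\[
\frac1N\sum_{j=0}^{N-1}P_{j\bmod q}(t+j)\qquad(N\to\infty).
\]
Then $P\in\cB_{2\theta}$ is nonnegative and has period $q$. Also
$P(0)\ge1-\eps$ and $\sum_{j=0}^{q-1}P(t-j)\le1$. So $P$ is a
trigonometric polynomial in $2\pi t/q$ of degree $d\le q\theta/\pi$,
with mean at most $1/q$. The Fej\'er--Riesz theorem and the
Cauchy--Schwarz inequality give $P(0)\le(d+1)/q$. As $(1-\eps)q$ is not
an integer, $d\ge l$, and thus $\theta\ge\pi l/q$. Apply Lemma
\ref{limit} with $m_n$ a multiple of $q$ nearest to $n/2$.
\end{proof}

Our last example separates sums of squares from approximate degree. Let
$D(x)=1$ if $3$ divides $|x|$, and $D(x)=0$ otherwise. Then
\begin{equation} \label{mod3}
Q_\eps(D)=\begin{cases}
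(\sqrt3/4+o(1))\,n&\text{if }1/5<\eps<1/2,\\
(1/2+o(1))\,n&\text{if }0<\eps<1/5.
\end{cases}
\end{equation}
Indeed, $P_1=\frac25(1+\cos(2\pi t/3))$ and $P_0=1-P_1$ form a profile
of angle $\pi/3$ with error $1/5$. Conversely, average any profile of
angle $\theta<\pi/2$ and error $\eps$ over translations by multiples of
$3$. This makes
\[
P_1(t)=A+B\cos(2\pi t/3)+B'\sin(2\pi t/3),\qquad |B|\le A,
\]
with $A+B\ge1-\eps$ and $2A-B=P_1(1)+P_1(2)\le2\eps$. It follows that
$A\le2\eps$ and $1-\eps\le4\eps$, so $\eps\ge1/5$. If $\theta<\pi/3$,
then $P_1$ is constant and $\eps\ge1/2$. Lemma \ref{limit} and Remark
\ref{upper} give \eqref{mod3}.

On the other hand, Lemma \ref{locate} and Proposition \ref{toalgorithm},
applied to the profile above, give an acceptance probability $p$ of
degree $\frac{\sqrt3}2n+O(\sqrt n/\delta)$ that is within $\delta$ of
$\frac15+\frac35D$. The polynomial $(5p-1)/3$ approximates $D$ to within
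$5\delta/3$. So for every fixed $\eps>0$, half the $\eps$-approximate
degree of $D$ is at most $(\sqrt3/4+o(1))n$. For $\eps<1/5$ this falls
short of $Q_\eps(D)$ by a linear amount.

\section{Appendix: the inner function for one bit}

We prove Lemma \ref{onebit} by the standard lurking isometry argument
(see \cite{AM02}). The unitary extension has to be chosen so that the
pole of $\Theta$ stays away from $\pm1$.

\begin{proof}[Proof of Lemma \ref{onebit}]
Write $e_s=e_s(r)$. Choose $c_+\in\C$ with $2c_+^2=r-r'e^{i\eta}$, and
put $c_-=\overline{c_+}$. Then $|c_\pm|^2=w$. Consider the vectors
\[
X_s=(e_s,\,sc_s),\qquad Y_s=(h_s,\,c_s)\qquad(s=\pm1)
\]
in $\C^2\oplus\C$. All four have the same norm, and
\[
\ip{X_+}{X_-}=r-c_-^2=r'e^{-i\eta}+c_-^2=\ip{Y_+}{Y_-}.
\]
So $X_s\mapsto Y_s$ is an isometry.

The conjugation $J(z_1,z_2,z_3)=(\bar z_1,-\bar z_2,-\bar z_3)$
exchanges $X_+$ and $X_-$. The conjugation
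$J'(z_1,z_2,z_3)=(\bar z_1,-\bar z_2,\bar z_3)$ exchanges $Y_+$ and
$Y_-$. The vectors $X_++X_-$ and $i(X_+-X_-)$ lie in the real Euclidean
$3$-space fixed by $J$, and their images lie in the one fixed by $J'$.
Extend to a real isometry between these two spaces and complexify. We
obtain a unitary
\[
U=\begin{bmatrix}U_{11}&b\\U_{21}&d\end{bmatrix}
\quad\text{on }\C^2\oplus\C,\qquad UX_s=Y_s,\qquad UJ=J'U .
\]
Applying the last identity to $(0,0,1)$ gives $\bar d=-d$. Thus $d$ is
purely imaginary, and
\begin{equation} \label{pole}
|1-sde^{i\nu}|\ge\cos1>\tfrac12\qquad(|\nu|\le1).
\end{equation}

Let $\Theta(u)=U_{11}+u\,bU_{21}/(1-du)$. This function is inner, since
$U$ is unitary. (If $|d|=1$, then $b=0$ and $\Theta$ is constant.) The
equation $UX_s=Y_s$ says that $U_{21}e_s=(1-sd)c_s$ and
$U_{11}e_s=h_s-sc_sb$. Hence
\begin{equation} \label{exact}
\Theta(u)e_s-h_s=\frac{u-s}{1-du}\,c_s\,b .
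\end{equation}
The last coordinate of $U^*Y_s=X_s$ gives $\ip{h_s}{b}=(s-d)\bar c_s$.
The vectors $h_\pm$ span $\C^2$, and their Gram matrix has least
eigenvalue $1-r'$. Therefore
\[
(1-r')\|b\|^2\le\sum_{s=\pm1}|\ip{h_s}{b}|^2\le4w .
\]
Together with \eqref{pole} and \eqref{exact}, this proves
\eqref{onebit1}. Finally, \eqref{exact} gives
\[
\ip{h_s}{\Theta(se^{i\nu})e_s}
=1+w\,(e^{i\nu}-1)\,\frac{1-sd}{1-sde^{i\nu}} .
\]
By \eqref{pole} the last fraction is $1+O(\nu)$, which proves
\eqref{onebit2}.
\end{proof}

\end{document}
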